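\documentclass[a4paper,12pt]{article}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\lra}{\longrightarrow}
\newcommand{\uI}{\underline{I}}
\def\CV{{\mathscr V}}
\def\CW{{\mathscr W}}

\begin{document}

\title{The coherence problem for closed categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine which diagrams commute in monoidal closed categories, with one internal hom or two, symmetric or not, and in systems of such categories joined by strong monoidal functors and their right adjoints.
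Closed functors and closed comonads are covered, and no restriction is placed on the unit object.
There is a complete invariant, computable in polynomial time.
We deduce that a diagram commutes in all monoidal biclosed categories as soon as it commutes in vector spaces.
One further invertibility changes the answer: for star-autonomous categories without symmetry the problem is PSPACE-complete, even for diagrams built from the two units alone.
\end{abstract}

\tableofcontents

\section{Introduction}\label{Intro}

With the closed categories and closed functors of Eilenberg-Kelly \cite{EK} came the problem of saying which diagrams built from their data are bound to commute.
Lambek \cite{Lambek} brought cut elimination to bear on it.
Kelly-Mac Lane \cite{KM} proved that, for symmetric monoidal closed categories, a canonical morphism is determined by the way it pairs off the variables, provided no hom $[A,B]$ occurs with $B$ constant and $A$ not.
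The proviso cannot be dropped, as the triple dual of a vector space shows.
Lewis \cite{Lewis} treated a closed functor, again under restrictions, while Laplaza \cite{Laplaza} showed that the pairing suffices when there is neither tensor product nor symmetry.

The unrestricted problem is well understood for a single symmetric monoidal closed category.
Voreadou \cite{Voreadou} and Mints \cite{Mints} gave decision procedures, Soloviev-Orevkov \cite{SO} gave a polynomial one, and Soloviev \cite{Soloviev} proved Mac Lane's conjecture that vector spaces detect all non-commutativity.
On the other hand, Heijltjes-Houston \cite{HH} proved the problem PSPACE-complete for symmetric star-autonomous categories.
Applications often lie outside these results.
Modules over a bialgebroid have two homs and no symmetry, and algebraic geometry needs several closed categories joined by adjoint pairs $f^*\dashv f_*$; see \cite{Lipman} and \cite{FHM} on the want of coherence theorems there.

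Street \cite{Street} showed how much of the Eilenberg-Kelly theory survives when none of the constraints is inverted, and coherence in that skew setting is studied in \cite{UVZ}.
The present paper goes the other way and asks how much can be inverted before coherence becomes intractable.

Theorem~\ref{Coherence} gives a complete invariant for canonical morphisms in any system of monoidal closed categories and adjoint pairs $f^*\dashv f_*$ indexed by a partially ordered set.
It yields a polynomial time test for commutativity.
Theorem~\ref{Faithful} says that adding a symmetry to a monoidal biclosed category forces no new equations; this gives Mac Lane's conjecture without symmetry.

Theorem~\ref{Hard} says that the problem becomes PSPACE-complete once the double dual morphisms for a single object are inverted.
The resulting structure is the non-symmetric star-autonomy of \cite{Barr}, which is called Grothendieck-Verdier duality in \cite{BD} and underlies the quantum groupoids of \cite{DS}.
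Its coherence problem was reduced to a search through proof nets in \cite{BCST}, and has recently been studied without units in \cite{DRS}.
One might have hoped that planarity would make the search easy.
The theorem shows that no complete invariant can be computed and compared in polynomial time unless $\mathrm{P}=\mathrm{PSPACE}$.

Several of the tools are borrowed.
The calculi of Section~\ref{Der} are those of \cite{Lambek} and \cite{Abrusci}, with rules for adjoints as in \cite{Benton} and \cite{LSR}.
Moving a rule as far out as it will go is the idea behind let-floating \cite{PPS} and maximal multi-focusing \cite{CMS}.
In Section~\ref{Star}, the use of a reconfiguration problem follows \cite{HH}, and the coding of clauses by layers of nested formulas is in the spirit of Pentus \cite{Pentus}.
The construction of \cite{HH} itself depends on symmetry.
What replaces it is a formula made of units which can stand for either truth value of a variable, and can switch between them when neither is needed.

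\section{Closed systems}\label{Sys}

Let $S$ be a finite partially ordered set, whose elements we call {\em sorts}; we write $f:s\lra t$ when $s\le t$.
A {\em closed system} over $S$ consists of the following data:
\begin{itemize}
\item[(i)] a monoidal category $\CV_s$ for each sort $s$,
\item[(ii)] a strong monoidal functor $f^*:\CV_t\lra \CV_s$ for each $f:s\lra t$, with coherent monoidal isomorphisms $f^*g^*\cong (gf)^*$ and $1^*\cong 1$,
\item[(iii)] right adjoints $[A,-]$ to $-\otimes A$ and $\langle A,-\rangle$ to $A\otimes -$ in each $\CV_s$,
\item[(iv)] a right adjoint $f_*$ to each $f^*$.
\end{itemize}
We may agree in advance to omit one or both homs at some sorts, and $f_*$ for some $f$; everything below holds for each such agreement.
In a {\em symmetric} closed system, (i) and (ii) are symmetric and the two homs are identified.

{\em Formulas} are built from variables, each having a sort, by means of $I$, $\otimes$, $[-,-]$, $\langle -,-\rangle$, $f^*$ and $f_*$.
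{\em Canonical morphisms} are the formal expressions built, by composition and these functors, from identities, the constraints in (i) and (ii) and their inverses, and the units and counits of (iii) and (iv).
Two of them are {\em equal} when they have the same value in every closed system, for all values of the variables.
The {\em coherence problem} is to decide whether two parallel canonical morphisms are equal.

\begin{example}
With one sort we have a monoidal closed category, or a monoidal {\em biclosed} category if both homs are kept.
\end{example}

\begin{example}
Between monoidal closed categories, a closed functor $F:\CV\lra\CW$ amounts to a monoidal functor.
The comma category $\CW/F$ is monoidal, and its projections $g^*$ to $\CV$ and $f^*$ to $\CW$ are strong monoidal.
The first has the right adjoint $g_*A=(1:FA\lra FA)$, and $F=f^*g_*$.
So the coherence problem for a closed functor is an instance of ours.
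\end{example}

\begin{example}
A closed comonad $G$ on a monoidal closed category has the form $f^*f_*$, where $f^*$ is the forgetful functor from the monoidal category of coalgebras.
So we cover closed comonads, and with them the skew-closed structures $[G-,-]$ which they induce \cite[Section 2]{Street}.
\end{example}

\begin{example}
A commutative diagram of ringed spaces of shape $S$ gives a symmetric closed system of derived categories \cite{Lipman}.
The projection and base change morphisms are canonical.
Their inverses are not, even when they exist, and we make no claim about diagrams involving these inverses or the functors $f^!$.
\end{example}

A {\em star-autonomous category} \cite{Barr} is a monoidal biclosed category with an object $D$ for which the morphisms
$$A\lra \langle [A,D],D\rangle \quad \text{and} \quad A\lra [\langle A,D\rangle ,D]$$
are all invertible.
Their inverses count as canonical.
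The functor $A\mapsto A^*=\langle A,D\rangle$ is a contravariant equivalence.
There is a second tensor product $\oplus$, with unit $D$, for which $(A\otimes B)^*\cong B^*\oplus A^*$ and $\langle A,B\rangle\cong A^*\oplus B$.
By the De Morgan laws, every formula is canonically isomorphic to one built by $\otimes$ and $\oplus$ from $I$, $D$ and iterated left or right duals of variables.
We use only these formulas in the star-autonomous case, and we compute $A^*$ by those laws.

\section{Derivations}\label{Der}

For closed systems, a {\em sequent} is an expression $A_1,\dots ,A_k\vdash C$ in which the sort of each $A_i$ is at least that of $C$.
It stands for a morphism $f_1^*A_1\otimes\dots\otimes f_k^*A_k\lra C$, where $f_i$ goes from the sort of $C$ to that of $A_i$.
{\em Derivations} are built from the axioms $X\vdash X$, for variables $X$, by the following rules.
The only side condition is that premises and conclusion should be sequents.
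$$\renewcommand{\arraystretch}{2.4}
\begin{array}{c@{\qquad\qquad}c}
\dfrac{\Gamma,\Gamma'\vdash C}{\Gamma,I,\Gamma'\vdash C} & \dfrac{}{\ \vdash I\ } \\
\dfrac{\Gamma,A,B,\Gamma'\vdash C}{\Gamma,A\otimes B,\Gamma'\vdash C} & \dfrac{\Gamma\vdash A\quad \Delta\vdash B}{\Gamma,\Delta\vdash A\otimes B} \\
\dfrac{\Gamma,A\vdash B}{\Gamma\vdash [A,B]} & \dfrac{\Delta\vdash A\quad \Gamma,B,\Gamma'\vdash C}{\Gamma,[A,B],\Delta,\Gamma'\vdash C} \\
\dfrac{A,\Gamma\vdash B}{\Gamma\vdash \langle A,B\rangle} & \dfrac{\Delta\vdash A\quad \Gamma,B,\Gamma'\vdash C}{\Gamma,\Delta,\langle A,B\rangle ,\Gamma'\vdash C} \\
\dfrac{\Gamma,A,\Gamma'\vdash C}{\Gamma,f^*A,\Gamma'\vdash C} & \dfrac{\Gamma\vdash A}{\Gamma\vdash f^*A} \\
\dfrac{\Gamma\vdash A}{\Gamma\vdash f_*A} & \dfrac{\Gamma,A,\Gamma'\vdash C}{\Gamma,f_*A,\Gamma'\vdash C}
\end{array}$$
In the symmetric case the order of the formulas on the left is ignored, and so is every requirement below that formulas be consecutive.

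For star-autonomous categories, a sequent $\vdash A_1,\dots ,A_k$ stands for a morphism $I\lra A_1\oplus\dots\oplus A_k$.
We identify $\vdash\Gamma,A$ with $\vdash A^{**},\Gamma$.
When there are no variables we have $A^{**}=A$, so a sequent is a cyclically ordered list.
The axioms are $\vdash X^*,X$, for $X$ a variable or an iterated dual of one, and the rules are
$$\frac{\vdash\Gamma}{\vdash\Gamma,D}\qquad\frac{\vdash\Gamma,A,B}{\vdash\Gamma,A\oplus B}\qquad\frac{}{\ \vdash I\ }\qquad\frac{\vdash\Gamma,A\quad\vdash B,\Delta}{\vdash\Gamma,A\otimes B,\Delta}\ .$$

In both calculi, different occurrences of a formula are regarded as different formulas.
Each compound subformula of the conclusion of a derivation is then {\em introduced} by exactly one of its rules.
Two derivations differ by a {\em transposition} when, at one place, two consecutive rules introduce two formulas of the same sequent in opposite orders, while the derivations above and the rules below are the same.
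Write $\sim$ for the equivalence relation generated by transpositions.

The next result is of a familiar kind; compare \cite{Lambek} and \cite{BCST}.
We give the proof since we need it in just this form.

\begin{proposition}\label{Present}
In either calculus, derivations denote canonical morphisms, and each canonical morphism is denoted by a derivation.
Both translations take polynomial time.
Two derivations of a sequent denote equal morphisms if and only if they are equivalent.
\end{proposition}
\begin{proof}
Call the rules in the first column of the table, and the rules for $D$ and $\oplus$, {\em reversible}.
Suppose a formula in the conclusion of $\rho$ is introduced by a reversible rule.
That rule can be transposed to the bottom.
What then stands above it is the derivation $\rho^-$ obtained by erasing the rule from $\rho$.
Erasure respects $\sim$, so each reversible rule is a bijection on equivalence classes.

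We now define the {\em cut} of derivations of $\Delta\vdash A$ and $\Gamma,A,\Gamma'\vdash C$, or of $\vdash\Gamma,A$ and $\vdash A^*,\Delta$.
We use induction on $A$, and prove at the same time that cut respects $\sim$ and has the following property.
\begin{itemize}
\item[($*$)] If either derivation ends with a rule not introducing the cut formula, then the cut is equivalent to the result of cutting with the appropriate premise and then applying that rule.
\end{itemize}
Name the two derivations $\pi$ and $\rho$ so that the cut formula, if compound, is introduced reversibly in $\rho$.
Let $\pi_0$ be the subderivation of $\pi$ ending with the rule or axiom which introduces it in $\pi$.
If $A$ is not compound, put $\kappa=\rho$.
Otherwise let $\kappa$ be the result of cutting $\rho^-$ with the premises of $\pi_0$; these cuts are on immediate subformulas of the cut formula.
Replace $\pi_0$ by $\kappa$ and, in each sequent below it, replace the cut formula by the other formulas of the conclusion of $\rho$.
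The condition on sorts is preserved, by transitivity.

Property ($*$) holds for $\pi$ by construction.
A last rule of $\rho$ comes out of $\kappa$ by induction.
It can then be transposed down past the remaining rules of $\pi$, as these do not act on formulas of $\rho$.
So ($*$) holds for $\rho$; it follows that the choice of names is immaterial when $A$ is not compound.
A transposition in $\rho$, or in a premise of $\pi_0$, is respected by induction.
One involving the last rule of $\pi_0$ is respected by ($*$) for the shorter formulas.
Any other transposition in $\pi$ survives the construction.

Two cuts joining three derivations can be made in either order.
We use induction on the total length of the two cut formulas, and then on the number of rules.
If one of the three ends with a rule not introducing a cut formula, ($*$) takes that rule outside.
Otherwise the middle derivation and one of its neighbours both end by introducing the formula on which they are cut.
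If these are axioms the claim is clear.
If not, ($*$) moves the other cut above the last rule of the middle derivation, and the definition replaces the first cut by shorter ones, to which the inductive hypothesis applies.
The derivation of $A\vdash A$, or of $\vdash A^*,A$, obtained by expanding $A$ down to variables is an identity for cut, by ($*$) and induction on $A$.

So the classes of derivations form a multicategory.
In the second calculus, a multimap $A_1,\dots ,A_k\lra B$ is a class of derivations of $\vdash A_k^*,\dots ,A_1^*,B$.
The bijections given by the reversible rules are the universal properties of $I$, $\otimes$, the homs, $f^*$ and $f_*$.
Uniqueness of universal arrows supplies the constraints and their coherence, as in \cite{Hermida}.
We obtain a closed system.
In the second calculus we obtain a star-autonomous category, since $(-)^*$ is bijective on formulas.
By ($*$), each irreversible rule is composition with a universal arrow, so each derivation denotes its own class in this model.
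Hence derivations denoting equal morphisms are equivalent.

Conversely, consider the usual interpretation of the rules in an arbitrary model; see \cite{CS} for the star-autonomous case.
There a complete turn of a sequent applies the double dual functor, which preserves all the structure.
Transpositions are instances of naturality and of the associativity of multicategorical or polycategorical composition.
The replacement of a cut by cuts on subformulas expresses the defining equation of a universal property.
So equivalent derivations denote equal morphisms, and cut denotes composition.
The generating canonical morphisms have evident derivations, and applying a functor adds two rules.
Finally, a derivation has at most one rule for each symbol of its conclusion, and a cut needs one replacement for each subformula of $A$.
This gives the time bounds.
\end{proof}

\section{The coherence theorem}\label{Coh}

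This section concerns closed systems, symmetric or not.

The {\em side premises} are the premise $\Delta\vdash A$ of a rule introducing a hom on the left, and all premises of rules introducing $\otimes$ or $f^*$ on the right.
The formula $A$ on the right of a side premise is called an {\em argument}.
The list $\Delta_A$ on its left is the {\em box} of $A$.
Which subformulas are arguments depends only on the conclusion of the derivation; the boxes depend on the derivation.

The {\em trunk} of a derivation is the path which starts at the bottom and never enters a side premise.
The {\em trunk of $A$} is the trunk of the subderivation of $\Delta_A\vdash A$.
Every rule lies on just one trunk.
A rule lies in that subderivation precisely when it introduces a subformula of $A$ or of a member of $\Delta_A$.
So the boxes determine the trunk on which each rule lies.

Read upwards, a left rule {\em consumes} a non-empty run of consecutive formulas, namely the formula it introduces together with the box of its argument if it has one.
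It {\em produces} at most two formulas in their place.
A transposition of two rules which lie on a common trunk, both before and after, will be called {\em level}.
It changes no box.

\begin{lemma}\label{Down}
Let $r$ be a left rule on the trunk of a derivation of $\Gamma\vdash C$.
Suppose it consumes consecutive members of $\Gamma$, and that the formulas it produces have sort at least that of $C$.
Then $r$ can be brought to the bottom by level transpositions.
\end{lemma}
\begin{proof}
Read upwards, each rule below $r$ either adds a formula at one end of the list, or leaves the list alone, or replaces a non-empty run disjoint from that of $r$.
So the run of $r$ stays consecutive, and $r$ can be performed before each of these rules.
The sort on the right never increases up a trunk, so the condition on sorts is met throughout.
\end{proof}

\begin{lemma}\label{Same}
If each argument has boxes with the same members in two derivations $\pi$ and $\pi'$ of a sequent, then $\pi$ and $\pi'$ are related by level transpositions.
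\end{lemma}
\begin{proof}
Let $r$ be the last rule of $\pi$.
The corresponding rule of $\pi'$ is on the trunk.
If it is a left rule, it consumes the same formulas as $r$, so Lemma~\ref{Down} brings it to the bottom.
If it is a reversible right rule, only left rules lie below it, and it can be transposed past them.
In the remaining cases $r$ is the whole trunk of $\pi$, and so of $\pi'$.
Thus we may assume that both derivations end with $r$, with the same premises, and we apply induction.
\end{proof}

Call a left rule on the trunk of an argument $A$ {\em exposed} when it consumes consecutive members of $\Delta_A$ and produces formulas of sort at least that of $A$.
By Lemma~\ref{Down} it can be brought to the bottom of that trunk.
One more transposition moves it below the rule of which $\Delta_A\vdash A$ is a premise.
We say it has been {\em expelled} from $A$.
The effect on the boxes is simple: in $\Delta_A$ the consumed formulas are replaced by the produced ones, and no other box changes.
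A derivation is {\em reduced} when it has no exposed rule.

\begin{theorem}\label{Coherence}
Every derivation is equivalent to a reduced one, which can be found in polynomial time.
Two reduced derivations of a sequent denote equal morphisms if and only if each argument has boxes with the same members in both.
In particular, the coherence problem for closed systems, symmetric or not, is decidable in polynomial time.
\end{theorem}
\begin{proof}
Regard expulsion as a rewriting relation on the families of boxes of derivations of a fixed sequent.
By Lemma~\ref{Same}, these families are the classes of derivations under level transposition.

Suppose a transposition is not level.
Then, in one of the two derivations, the upper rule ends a side premise $\Delta_A\vdash A$ of the lower.
The upper rule introduces a formula of the conclusion of the lower, so not $A$.
It is therefore an exposed left rule, and the transposition expels it.
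Hence $\sim$ is the equivalence relation generated by the rewriting.

An expulsion decreases the number of pairs consisting of an argument and a rule in its subderivation.
So a derivation with $N$ rules admits at most $N^2$ successive expulsions.

For local confluence, let $r_1$ and $r_2$ be distinct rules, exposed in $A_1$ and $A_2$ respectively.
If $A_1=A_2$, they consume disjoint runs and the expulsions commute.
Suppose $A_1\neq A_2$.
Expelling $r_2$ changes only the box of $A_2$, and moves no other rule to a different trunk.
The exposure of $r_1$, and the effect of expelling it, depend only on the box of $A_1$ and the box of the argument of $r_1$.
So the expulsions commute unless, say, $A_2$ is the argument of $r_1$.

In that case $\Delta_{A_2}$ is a run in $\Delta_{A_1}$, and the sort of $A_2$ is at least that of $A_1$.
We may expel $r_1$ from $A_1$, and then $r_2$ from $A_2$.
Or we may expel $r_2$ from $A_2$ first.
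It is then on the trunk of $A_1$ and exposed, so we can expel it again, after which $r_1$ is exposed in $A_1$ and can be expelled.
The resulting boxes are the same either way.

By Newman's lemma, each equivalence class has exactly one reduced family of boxes.
Proposition~\ref{Present} completes the proof.
\end{proof}

\begin{example}\label{Triple}
Put $H=[X,I]$, $V=\langle H,I\rangle$ and $U=[V,I]$.
The sequent $U,V\vdash I$ has a reduced derivation in which $V$ is the box of the argument of $U$, and another in which $U$ is the box of the argument of $V$.
They denote the two sides of the triple dual diagram of \cite{KM}.
Likewise, when $f:s\lra t$ with $s\ne t$, the two evident morphisms $f_*I\lra f_*I\otimes f_*I$ differ.
The source lies in the box of the first factor or of the second, and its rule cannot be expelled because it produces a formula of lower sort.
\end{example}

\section{Symmetry adds no equations}\label{Sym}

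Now take a single sort, and leave out $f^*$ and $f_*$.
Every canonical morphism for monoidal biclosed categories has a symmetric reading, in which the two homs are identified.

\begin{theorem}\label{Faithful}
Two parallel canonical morphisms are equal for monoidal biclosed categories if and only if they are equal for symmetric monoidal closed categories.
The same holds with monoidal closed in place of monoidal biclosed.
\end{theorem}
\begin{proof}
By Theorem~\ref{Coherence}, it suffices to show that a reduced derivation stays reduced when order is ignored.
Suppose not.
Then, on the trunk of some argument $A$, there is a left rule consuming only members of $\Delta_A$.
Let $r$ be the lowest such rule.
Call the members of $\Delta_A$ {\em old} and all other formulas {\em new}.

We claim that, at each stage of the trunk up to $r$, the list consists of new formulas, then a run of consecutive members of $\Delta_A$, then new formulas.
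This holds at the start.
A right rule adds a new formula at one end.
A left rule below $r$ consumes a run containing a new formula, and produces new formulas.
The old formulas it consumes therefore form an initial or final part of those remaining, and the claim persists.

The formulas consumed by $r$ are old and are consecutive in the list.
By the claim they are consecutive in $\Delta_A$.
So $r$ is exposed, which is a contradiction.
\end{proof}

Soloviev \cite{Soloviev} proved that two parallel canonical morphisms for symmetric monoidal closed categories are equal if they agree under every interpretation in the vector spaces, of arbitrary dimension, over one given field.
Combining this with Theorem~\ref{Faithful}, we obtain the following.

\begin{corollary}
Fix a field. A diagram of canonical morphisms commutes in every monoidal biclosed category if and only if it commutes in vector spaces over that field, for all values of the variables.
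\end{corollary}

\section{Dualizing objects}\label{Star}

\begin{theorem}\label{Hard}
The coherence problem for star-autonomous categories without symmetry is PSPACE-complete.
It remains so for formulas built from $I$ and $D$ alone.
\end{theorem}

By Proposition~\ref{Present}, equality can be confirmed by guessing one transposition at a time, keeping only the current derivation.
So the problem is in PSPACE by Savitch's theorem.

For the lower bound we use a theorem of Gopalan-Kolaitis-Maneva-Papadimitriou \cite{GKMP}.
Call two satisfying assignments of a Boolean formula {\em connected} when one can be changed into the other, a variable at a time, through satisfying assignments.
It is PSPACE-complete to decide whether two given satisfying assignments of a given conjunction of clauses are connected.

Let $\varphi$ have variables $x_1,\dots ,x_n$ and clauses $c_1,\dots ,c_m$.
We may assume that no clause contains both a variable and its negation.
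Define two operators on formulas by
$$PX=D\otimes (X\oplus I)\ ,\qquad QX=(D\otimes X)\oplus I\ .$$
A {\em string} is a formula $O_1O_2\cdots O_kD$ in which each $O_j$ is $P$ or $Q$.
For $1\le i\le n$ and $t\in\{0,1\}$, let $E_{i,t}$ be the string of length $m$ whose $j$th operator is $Q$ precisely when setting $x_i=t$ satisfies $c_j$.
Put
$$W_i=(E_{i,0}\oplus I)\otimes E_{i,1}\ ,$$
and let $\Sigma$ be the sequent
\begin{equation*}
\vdash\ QP^m\uI\ ,\ PW_1\ ,\ \dots\ ,\ PW_n\ .
\end{equation*}
The underlining merely marks one occurrence of $I$.
Since $(PX)^*=Q(X^*)$ and $(QX)^*=P(X^*)$, derivations of $\Sigma$ denote canonical morphisms
$$PQ^mD\lra PW_1\oplus\dots\oplus PW_n\ .$$
Sequents are now cyclic lists, and we call the place between neighbouring formulas a {\em gap}.

\subsection*{From derivations to assignments}

The {\em main branch} of a derivation $\pi$ of $\Sigma$ is the path from the bottom to the rule $\vdash\uI$.
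Define a partial assignment $a_\pi$ as follows.
If the rule introducing $W_i$ is on the main branch, and the branch continues into the premise containing $E_{i,t}$, put $a_\pi(x_i)=t$.
If that rule is off the main branch, leave $a_\pi(x_i)$ undefined.

\begin{lemma}\label{Sound}
Every clause is satisfied by a variable on which $a_\pi$ is defined.
\end{lemma}
\begin{proof}
Walk round $\Sigma$ symbol by symbol, starting from a gap at {\em depth} $0$.
Add $1$ to the depth on passing $\otimes$, and subtract $1$ on passing any $I$ other than $\uI$.
All gaps of $\Sigma$ have depth $0$, and the sign $\oplus$ of each of the outermost operators has depth $1$.
So has the displayed $\oplus$ of $W_i$.
The formulas $E_{i,t}$ and $P^m\uI$ begin and end at depth $1$.
In each of them, the $\otimes$ of the $j$th operator leads from depth $j$ to depth $j+1$, and the $\oplus$ of that operator has depth $j+1$.

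Follow the main branch upwards.
A rule for $D$ merges two gaps of equal depth.
A rule for $\oplus$ turns that sign into a gap.
A rule for $\otimes$ discards a segment made up of that sign and the formulas of the other premise.
Every derivable sequent has exactly one more $I$ than it has signs $\otimes$, so the two ends of the discarded segment have equal depth.
Thus the surviving symbols keep their depths.
Moreover, one end of the discarded segment is a gap of the conclusion.
We draw two consequences:
\begin{itemize}
\item[(i)] only a rule for $\oplus$ can create a gap of a new depth;
\item[(ii)] if a rule for $A\otimes B$ keeps $B$ on the main branch, then its conclusion has a gap at the depth where $B$ begins.
\end{itemize}

Fix $j$ with $1\le j\le m$.
The main branch passes through the rule for the $j$th $\oplus$ of $P^m\uI$, which has depth $j+1$.
So there is a lowest rule $r$ on the main branch which introduces a sign $\oplus$ of depth greater than $j$.
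By (i), all gaps below $r$ have depth at most $j$.
The sign introduced by $r$ belongs to the $k$th operator of some $E_{i,t}$ or of $P^m\uI$, where $k\ge j$.

Suppose the $j$th operator of that formula were $P$.
Then the sign would lie in the right factor of the $\otimes$ of that operator.
The rule for this $\otimes$ would be on the main branch below $r$, and would keep its right factor, which begins at depth $j+1$.
This contradicts (ii).
So the $j$th operator is $Q$.
The formula is therefore some $E_{i,t}$, and $x_i=t$ satisfies $c_j$.
Since $r$ is on the main branch, $a_\pi(x_i)=t$.
\end{proof}

So the total assignments extending $a_\pi$ all satisfy $\varphi$, and they are connected to one another.

\begin{lemma}\label{Invariant}
If $\pi\sim\pi'$ then the total extensions of $a_\pi$ are connected to those of $a_{\pi'}$.
\end{lemma}
\begin{proof}
We may suppose that $\pi$ and $\pi'$ differ by one transposition.
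Consider the rule introducing $W_i$, and the sets of rules in the derivations of its two premises.
These sets are unchanged unless that rule is one of the two transposed.
If it is, then one of the sets gains or loses the other transposed rule, along with the derivation of its other premise if it has one, and the second set is unchanged.
So $\vdash\uI$ cannot move from one set to the other.
Hence $a_\pi$ and $a_{\pi'}$ agree wherever both are defined, and have a common extension.
\end{proof}

\subsection*{From assignments to derivations}

We describe derivations from the bottom up.
A {\em step} replaces consecutive formulas $I,D\otimes X$ by $X$; it is the rule for $\otimes$ whose other premise is $\vdash I,D$.
A {\em pass} replaces $I,OX$ by $X,I$.
It consists of a step and a rule for $\oplus$, in that order when $O=P$ and in the opposite order when $O=Q$.
We think of the $I$ as a token moving to the right.

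Consider a sequent $\vdash O_0X_0,\dots ,O_kX_k$ in which at least one operator is $Q$.
A {\em round} reduces it to $\vdash X_0,\dots ,X_k$ as follows.
Split one formula $QX$ into $D\otimes X,I$, pass the token through all the other formulas in cyclic order, and finish with a step.
Whichever $Q$ we start from, the same rules are used, since each step takes the token released by the preceding formula.
Any two admissible orders of these rules are related by transpositions.
So the round is well defined up to $\sim$.

Say that strings $E_1,\dots ,E_k$ of length $m$ {\em cover} when, for each $j\le m$, one of them has $Q$ as its $j$th operator.
Then $m$ rounds, followed by the removal of the formulas $D$, give a derivation $\gamma(E_1,\dots ,E_k)$ of
$$\vdash P^m\uI,E_1,\dots ,E_k\ .$$
Also, for any string $E$, repeated passes give a derivation $\varepsilon_E$ of $\vdash I,E$ with $\vdash I,D$ at the top.
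Here we use that $I,X$ and $X,I$ are the same cyclic list.

Suppose $\delta$ derives $\vdash\Gamma,I$, and $\sigma$ derives a sequent which, opened at a chosen gap, is the list $\Theta$.
Write $\delta[\sigma]$ for the derivation of $\vdash\Gamma,\Theta$ obtained by putting $\sigma$ in place of the rule for that $I$, and $\Theta$ in place of that $I$ in the sequents below.
This is a cut on $I$, so it respects $\sim$.
As in the proof of ($*$), we have:
\begin{itemize}
\item[(A)] a last rule of $\sigma$ can be moved outside the brackets, leaving inside a premise to which the chosen gap belongs.
\end{itemize}
We say that $\varepsilon_E[\sigma]$ is obtained by {\em inserting} $E$ at the chosen gap.
By (A), insertions can be moved past rules.
Moving one all the way up beside a token, to the rule $\vdash I$, we find:
\begin{itemize}
\item[(B)] inserting $E$ into $\delta$ just before or just after the token $I$ gives a derivation equivalent to $\delta[\varepsilon_E]$, with $\Theta$ equal to $E,I$ or $I,E$ respectively.
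\end{itemize}

\begin{lemma}\label{Spare}
If $E_1,\dots ,E_k$ still cover when $E_l$ is left out, then $\gamma(E_1,\dots ,E_k)$ is equivalent to the result of inserting $E_l$ into $\gamma(E_1,\dots ,E_{l-1},E_{l+1},\dots ,E_k)$.
\end{lemma}
\begin{proof}
We use induction on $m$.
For $m=0$, inserting $D$ is just the rule for $D$.
Otherwise write $E_l=OX$, and start the lowest round at a formula other than $E_l$.
By induction, the derivation above this round is obtained by inserting $X$.
Move the insertion down until it stands just above the pass through $E_l$.
There it is made just before the token, so by (B) it has the form $\delta[\varepsilon_X]$.
By (A), the pass can be moved inside the brackets, giving $\delta[\varepsilon_{OX}]$.
By (B) again, this is the insertion of $OX$ into $\delta$ just after the token.
Move this insertion to the bottom.
The rules above it are then those of $\gamma$ with $E_l$ left out.
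\end{proof}

For $t\in\{0,1\}$, the {\em choice of $t$} replaces consecutive formulas $W_i,I$ by $E_{i,t},I$.
For $t=1$ it is the rule for $\otimes$ whose other premise is $\vdash E_{i,0}\oplus I$, derived from $\varepsilon_{E_{i,0}}$.
For $t=0$ it is the rule for $\otimes$ whose other premise is $\vdash E_{i,1},I$, derived by $\varepsilon_{E_{i,1}}$, followed by the rule for $\oplus$.
The two choices come to the same thing in one case.
Either of them, applied to the appropriate $\varepsilon_{E_{i,t}}$, gives the derivation $\omega_i$ of $\vdash W_i,I$ which joins those two premises by the rule for $\otimes$.

Let $\alpha$ satisfy $\varphi$, and write $\alpha_i=\alpha(x_i)$.
Define a derivation $\pi_\alpha$ of $\Sigma$ as follows.
Make a round starting at $QP^m\uI$ but, immediately after the pass through each $PW_i$, make the choice of $\alpha_i$.
The strings $E_{i,\alpha_i}$ cover, so we can finish with $\gamma(E_{1,\alpha_1},\dots ,E_{n,\alpha_n})$.
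Clearly $a_{\pi_\alpha}=\alpha$.

\begin{lemma}\label{Flip}
If $\alpha$ and $\beta$ satisfy $\varphi$ and differ only at $x_i$, then $\pi_\alpha\sim\pi_\beta$.
\end{lemma}
\begin{proof}
No clause contains both literals of $x_i$, so every clause is satisfied by some other variable.
By Lemma~\ref{Spare}, the top part of $\pi_\alpha$ is obtained by inserting $E_{i,\alpha_i}$ into a derivation which does not depend on $\alpha_i$.
Move the insertion down until it stands just above the choice for $W_i$.
By (B) it there has the form $\delta[\varepsilon_{E_{i,\alpha_i}}]$, where $\delta$ does not depend on $\alpha_i$.
By (A) the choice can be moved inside the brackets, giving $\delta[\omega_i]$.
The rules below do not depend on $\alpha_i$ either.
So $\pi_\alpha$ and $\pi_\beta$ are equivalent to the same derivation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Hard}]
By Lemmas~\ref{Invariant} and~\ref{Flip}, we have $\pi_\alpha\sim\pi_\beta$ if and only if $\alpha$ and $\beta$ are connected.
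These derivations can be written down in polynomial time.
By Proposition~\ref{Present}, so can canonical morphisms which are equal if and only if $\alpha$ and $\beta$ are connected.
\end{proof}

\begin{example}
The formula $(x_1\vee\neg x_2)\wedge(\neg x_1\vee x_2)$ has two satisfying assignments, which are not connected.
It gives an explicit diagram, free of variables, which does not commute in the initial star-autonomous category.
\end{example}

\begin{remark}
Duals are not needed for the lower bound.
In a linearly distributive category \cite{CS} the two units are dual to each other, and the De Morgan laws give duals for $\otimes$ and $\oplus$ of objects which have them.
So the objects built from the units form a star-autonomous full subcategory, whose structure is given by linearly distributive canonical morphisms of polynomial size.
Conversely, every star-autonomous category is linearly distributive.
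Hence the coherence problem for linearly distributive categories without symmetry is PSPACE-hard.
\end{remark}

\end{document}
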